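\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1}\ }{\hfill$\blacksquare$\par\bigskip}

\begin{document}

\title{Sharp Stability of the Canon of Probabilistic Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a random choice rule obey Luce's Choice Axiom up to an error $\eps$ on all
events. We show that one rule, made of preference maximization followed by Luce
tie-breaking, matches it on every menu $A$ within total variation distance
$\tanh(e\eps\log|A|)+O(\eps)$. The set of alternatives is arbitrary, zero
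probabilities are allowed, and the bound is optimal up to the $O(\eps)$ term.

We also find the smallest error that can be guaranteed uniformly over all menus
when there are $n$ alternatives. It is
$\tanh(\frac{e}{2}\eps\log n)+O(\eps\log\log n)$.
\end{abstract}

\section{Introduction}

Arguing for a quantitative reading of decision theory, Chambers and Echenique
(2025) write:

\begin{quote}
``An axiom can hold approximately, and this can have some interesting
consequences.''
\end{quote}

This note determines those consequences for the Choice Axiom of Luce (1959).
The exact axiom is well understood. Cerreia-Vioglio, Lindberg, Maccheroni,
Marinacci, and Rustichini (2021), henceforth CLMMR, proved that it holds
precisely when the agent maximizes a preference and breaks ties with Luce
weights. Later work has treated restricted collections of menus and infinite
menus.\footnote{See Al\'os-Ferrer and Mihm (2025), Rodrigues-Neto, Ryan, and
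Taylor (2025), and Yang and Brandenburger (2026).}

These results rest on exact identities, and they give no information about a
rule that misses the axiom by a small amount. The difficulty is that Luce
weights are ratios of probabilities, while a small additive error says nothing
about the ratio of two small probabilities. Errors can also accumulate, both
along long chains of alternatives and between small and large menus.

We compute how far they can accumulate. If the axiom holds up to $\eps$, then:

\begin{enumerate}
\item some rule of the CLMMR form is within $\tanh(e\eps\log|A|)+O(\eps)$ of the
given one on every menu $A$, however many alternatives there are;

\item with $n$ alternatives, some rule of that form is within
$\tanh(\frac e2\eps\log n)+O(\eps\log\log n)$ of the given one on all menus.
\end{enumerate}

Here $e$ is the base of natural logarithms. A single family of examples shows
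that both leading terms are best possible. At $\eps=0$, the first statement is
the CLMMR representation.

\section{Preliminaries}

\subsection{Random choice rules}

Fix a non-empty set $X$ of alternatives. A \emph{menu} is a non-empty finite
subset of $X$, and $\cA$ is the set of menus. A \emph{random choice rule} $p$
assigns to each menu $A$ a probability measure $p_A$ concentrated on $A$. We
write $p(a,A)$ for $p_A(\{a\})$ and $p(a,b)$ for $p(a,\{a,b\})$. The rule has
\emph{full support} if $p(a,A)>0$ whenever $a\in A$. Two rules are compared on a
menu through the total variation distance
\[
\|p_A-q_A\|=\max_{B\subseteq A}|p_A(B)-q_A(B)|.
\]

A \emph{rational choice correspondence} is a map $\Gamma:\cA\to\cA$ such that
$\Gamma(A)\subseteq A$, and $\Gamma(B)=\Gamma(A)\cap B$ whenever $B\subseteq A$
meets $\Gamma(A)$. Equivalently, $\Gamma$ selects the best elements of a weak
order.

\begin{definition}
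A random choice rule $q$ is \emph{canonical} if there are a rational choice
correspondence $\Gamma$ and a function $\alpha:X\to\mathbb{R}$ such that, for
all $a\in A\in\cA$,
\[
q(a,A)=
\begin{cases}
\dfrac{e^{\alpha(a)}}{\sum_{b\in\Gamma(A)}e^{\alpha(b)}} & \text{if }a\in\Gamma(A),\\[10pt]
0 & \text{otherwise.}
\end{cases}
\]
If $\Gamma(A)=A$ for all $A$, then $q$ is the \emph{Luce rule} with weights
$e^{\alpha}$.
\end{definition}

\subsection{The Choice Axiom, exact and approximate}

Let $\eps\in[0,1]$.\bigskip

\noindent\textbf{$\eps$-Choice Axiom}\ \emph{For all menus
$C\subseteq B\subseteq A$,}
\[
|p_A(C)-p_B(C)\,p_A(B)|\le\eps .
\]

Thus, reaching $C$ directly and reaching it through an intermediate menu $B$
have nearly the same probability. The case $\eps=0$ is the \emph{Choice Axiom}.
In that case it is enough, by additivity, to consider singletons $C$.

\begin{theorem}[CLMMR]\label{thm:canon}
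The random choice rules that satisfy the Choice Axiom are exactly the canonical
ones.
\end{theorem}

It follows that a rule within $\delta$ of a canonical rule on every menu
satisfies the $3\delta$-Choice Axiom. Our subject is the converse.

\section{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following hold for all
$\eps\in[0,1]$.
\begin{enumerate}
\item[(i)] Let $X$ be any set. If $p$ satisfies the $\eps$-Choice Axiom, there is
a canonical rule $q$ such that
\begin{equation}\label{eq:main}
\|p_A-q_A\|\le\tanh(e\eps\log|A|)+K\eps\qquad\text{for all }A\in\cA .
\end{equation}

\item[(ii)] Let $X$ be infinite. There is a rule $p$ that satisfies the
$\eps$-Choice Axiom and is such that, for every canonical rule $q$ and every
$n\ge2$,
\[
\sup_{|A|=n}\|p_A-q_A\|+2\sup_{|A|=2}\|p_A-q_A\|\ge\tanh(e\eps\log n)-K\eps .
\]
\end{enumerate}
\end{theorem}

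In (i), the error on a menu depends on the size of that menu and not on the
size of $X$. In particular, it is $O(\eps)$ on binary menus. By (ii), no
guarantee that is $O(\eps)$ on binary menus can improve on (\ref{eq:main}) by
more than $O(\eps)$ at any menu size.

An analyst who cares only about the worst menu may give up some accuracy on
small menus to gain accuracy on large ones. To measure the gain, let $|X|=n$ and
define
\[
D(n,\eps)=\sup_p\ \inf_q\ \max_{A\in\cA}\|p_A-q_A\|,
\]
where $p$ ranges over the rules that satisfy the $\eps$-Choice Axiom and $q$ over
the canonical rules. The best trade-off halves the argument of the hyperbolic
tangent.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $K$ such that, for all $n\ge3$ and $\eps\in[0,1]$,
\[
\Big|D(n,\eps)-\tanh\Big(\frac e2\,\eps\log n\Big)\Big|\le K\eps\log\log n .
\]
Moreover, $D(n,\eps)/\tanh(\frac e2\eps\log n)\to1$ as $n\to\infty$, uniformly
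in $\eps\in(0,1]$.
\end{theorem}

As $n$ grows, the approximate axiom therefore forces nearly canonical behavior
if and only if $\eps\log n\to0$. If instead $\eps\log n\to\infty$, the distance
from the canonical rules can tend to $1$.

Both upper bounds come from a representation whose accuracy does not depend on
any cardinality. It attaches weights to menus rather than to alternatives.

\begin{proposition}\label{prop:mu}
There are absolute constants $\eps_0>0$ and $K_0$ with the following property.
Let $X$ be finite, let $p$ satisfy the $\eps$-Choice Axiom with
$0<\eps\le\eps_0$, and put $\lambda=2e\eps+K_0\eps^2$. Then there is
$\mu:\cA\to(0,\infty)$ such that
\begin{equation}\label{eq:R}
\Big|p_A(B)-\frac{\mu(B)}{\mu(A)}\Big|\le K_0\eps \tag{R}
\end{equation}
for all menus $B\subseteq A$, and
\begin{equation}\label{eq:S}
\Big|\log\frac{\mu(B_1\cup\dots\cup B_k)}{\mu(B_1)+\dots+\mu(B_k)}\Big|
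\le\lambda\log k+K_0\eps \tag{S}
\end{equation}
for all pairwise disjoint menus $B_1,\dots,B_k$.
\end{proposition}

Conversely, (\ref{eq:R}) with error $\delta\le1$ implies the $4\delta$-Choice
Axiom, because the ratios of $\mu$ multiply exactly. Up to constants,
(\ref{eq:R}) thus characterizes the approximate axiom on finite sets. The
logarithm in the two theorems is the cost of replacing $\mu$ with an additive
function.

The extremal example is simple. Split $X$ into two parts $X_1$ and $X_2$, put
$\kappa=\exp(4e\eps)$, and let
\begin{equation}\label{eq:E}
p(a,A)=
\begin{cases}
\tau_A & \text{if }a\in A\cap X_1,\\
\tau_A^{\kappa} & \text{if }a\in A\cap X_2,
\end{cases}
\tag{E}
\end{equation}
where $\tau_A\in(0,1]$ makes the probabilities sum to one. This agent favors
$X_1$ more and more as the menu grows. Passing to a submenu of probability $t$
moves the log odds by about $4e\eps\log(1/t)$, and the axiom weighs this change
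by at most $t/4$. The constant $e$ in our results appears because the maximum of
$t\log(1/t)$ is $1/e$.

\section{Remarks}

\begin{enumerate}
\item The error has to be controlled on events, and not only on single
alternatives. Let $n=|X|\ge4$ be even, let $p_X$ be uniform on a set $C$ of $n/2$
alternatives, and let $p_A$ be uniform on $A$ for all $A\ne X$. On singletons,
the axiom holds up to $2/n$. For the event $C$, with $A=X$ and
$B=X\setminus\{b\}$ for some $b\notin C$, it fails by at least $1/3$. So every
canonical rule is at distance at least $1/9$ from $p$ on some menu.

\item Luce rules cannot replace canonical rules in Theorem \ref{thm:main}. Let
$p$ pick the largest element of each menu of rational numbers. A Luce rule within
$\delta<1/2$ of $p$ on all binary menus would have $\alpha(a)-\alpha(b)$ bounded
below by a positive constant for all $a>b$. This is impossible on a dense order.

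\item We have not optimized $K$. We also do not know whether the factor
$\log\log n$ in the error term of Theorem \ref{thm:uniform} is necessary.
\end{enumerate}

\section{Related literature}

The closest work is CLMMR. We use their theorem to put in canonical form a rule
that we construct to satisfy the exact axiom. Other exact characterizations of
Luce models with zero probabilities are due to Ahumada and \"Ulk\"u (2018),
Echenique and Saito (2019), Do\u{g}an and Y{\i}ld{\i}z (2021), and Horan (2021).
Al\'os-Ferrer and Mihm (2025) characterize Luce and general Luce models on
arbitrary collections of menus, and Rodrigues-Neto, Ryan, and Taylor (2025) do so
for canonical rules. Yang and Brandenburger (2026) study the axiom on infinite
menus through the conditional probability spaces of R\'enyi (1955), whose
structure was analyzed by Cs\'asz\'ar (1955). These papers vary the domain or the
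model and keep the axioms exact. We keep the domain and the model of CLMMR and
weaken the axiom.

Stability questions of this kind go back to Hyers (1941). Chambers and Echenique
(2025) study them for choice under risk, under uncertainty, and over time.
Sandomirskiy and Tamuz (2024) derive approximate logit behavior from an
approximate version of a different axiom, on unrelated decisions. Seshadri and
Ugander (2020) study statistical tests of Luce's axiom, and Chierichetti et al.\
(2026) study how to learn a Luce rule accurately on all menus. We know of no
earlier bound of the kind in Theorems \ref{thm:main} and \ref{thm:uniform}.

The proofs borrow one standard device from the theory of quasi-linear maps:
merging $k$ terms in pairs costs a factor $\log k$. Rule (\ref{eq:E}) is modeled
on the logarithmic examples of that theory and on their link with families of
exponents (Kalton and Peck, 1979; Kalton, 1992). Pairwise merging does not give
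the sharp constant, which we obtain from Lemmas \ref{lem:descent} and
\ref{lem:gauge}. Finally, Kalton and Roberts (1983) approximate nearly additive
set functions by measures with no dependence on the number of points. Their
errors are absolute, whereas ours are relative to the weight of the menu.

\appendix

\section{Proofs}

Throughout, $O(\cdot)$ hides absolute constants. Unless otherwise stated,
$0<\eps\le\eps_0$, where the absolute constant $\eps_0$ is reduced finitely many
times. This loses nothing in the inequalities of Theorems \ref{thm:main} and
\ref{thm:uniform}. They follow from Theorem \ref{thm:canon} when $\eps=0$, and
they are trivial for $\eps>\eps_0$ once $K$ is large.

\subsection{Weights for menus}

In this subsection we prove Proposition \ref{prop:mu}, so $X$ is finite and $p$
satisfies the $\eps$-Choice Axiom. Mixing $p$ with the uniform rule, with weight
$\eps^2$ on the latter, changes each probability by at most $\eps^2$ and gives a
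rule that satisfies the $(\eps+3\eps^2)$-Choice Axiom. This only affects $K_0$,
so we assume that $p$ has full support.

For any two menus, disjoint or not, set
\[
\rho(A,B)=\frac{p_{A\cup B}(A)}{p_{A\cup B}(B)} .
\]
Then $\rho(B,A)=1/\rho(A,B)$, and $\rho(B,A)=p_A(B)$ if $B\subseteq A$.

\begin{lemma}\label{lem:odds}
If $\rho(A,B)\le3$ and $\rho(B,C)\le3$, then
$\rho(A,C)=\rho(A,B)\rho(B,C)+O(\eps)$.
\end{lemma}

\begin{pf}
Let $x,y,z,t$ be the probabilities of $A,B,C,A\cup B$ in the menu
$A\cup B\cup C$. The axiom gives $x=t\,p_{A\cup B}(A)+O(\eps)$ and
$y=t\,p_{A\cup B}(B)+O(\eps)$, so $x=\rho(A,B)y+O(\eps)$. Likewise
$y=\rho(B,C)z+O(\eps)$. Since $x+y+z\ge1$, we get $z\ge1/14$, and then
$x/z=\rho(A,B)\rho(B,C)+O(\eps)$. The axiom applied to $A\cup C$ gives
$\rho(A,C)=(x+O(\eps))/(z+O(\eps))=x/z+O(\eps)$.
\end{pf}

\begin{lemma}\label{lem:scale}
There is $m:\cA\to(0,\infty)$ such that, for all menus $B\subseteq A$,
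\begin{equation}\label{eq:m}
p_A(B)=m(B)/m(A)+O(\eps).
\end{equation}
\end{lemma}

\begin{pf}
Take a maximal family of menus such that $\rho(Z,Z')\notin[1/2,2]$ for any two
distinct members. By Lemma \ref{lem:odds}, the relation $\rho(Z,Z')<1/2$ is
transitive. So the family can be listed as $Z_1,\dots,Z_r$ with
$\rho(Z_i,Z_j)<1/2$ for $i<j$. Choose positive numbers $m(Z_i)$ with
$m(Z_i)/m(Z_{i+1})=\rho(Z_i,Z_{i+1})$, and let
\[
d_{ij}=|\rho(Z_i,Z_j)-m(Z_i)/m(Z_j)| .
\]
We have $d_{ii}=0$, and Lemma \ref{lem:odds} gives
$d_{i,j+1}\le d_{ij}/2+O(\eps)$ for $i\le j$. Hence $d_{ij}=O(\eps)$ for all
$i\le j$. Taking reciprocals, $d_{ij}=O(\eps)$ also when $i>j$ and
$\rho(Z_i,Z_j)\le5$.

By maximality, for each menu $A$ there is a member $Z_A$ with
$\rho(A,Z_A)\in[1/2,2]$. Extend $m$ by $m(A)=\rho(A,Z_A)m(Z_A)$. For
$B\subseteq A$, two applications of Lemma \ref{lem:odds} give
\[
\rho(Z_B,Z_A)=\rho(Z_B,B)\,p_A(B)\,\rho(A,Z_A)+O(\eps)\le5 .
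\]
The left side is therefore $m(Z_B)/m(Z_A)+O(\eps)$. Dividing by
$\rho(Z_B,B)\rho(A,Z_A)\ge1/4$ yields (\ref{eq:m}).
\end{pf}

For disjoint menus $B$ and $B'$, adding two instances of (\ref{eq:m}) gives
$m(B\cup B')=e^{O(\eps)}(m(B)+m(B'))$. Merging $k$ disjoint menus in pairs, in
$\lceil\log_2k\rceil$ rounds, we obtain
\begin{equation}\label{eq:merge}
m(B_1\cup\dots\cup B_k)=k^{O(\eps)}\big(m(B_1)+\dots+m(B_k)\big).
\end{equation}
The same holds for every function that satisfies (\ref{eq:m}). We now rescale
$m$ so as to make the exponent sharp.

The \emph{level} of a menu is $\ell(A)=\lfloor\log m(A)\rfloor$. A \emph{bundle
of type $(j,s)$} is a non-empty family $\cU$ of disjoint menus, all of level $j$,
whose union $U$ has level $s$. Put
\[
S(\cU)=\sum_{B\in\cU}m(B),\qquad \varphi(\cU)=\log\frac{m(U)}{S(\cU)} .
\]
If $\cU$ has $k$ members, (\ref{eq:merge}) gives
\begin{equation}\label{eq:height}
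j+(1-O(\eps))\log k\le\log m(U)\le j+1+(1+O(\eps))\log k .
\end{equation}
In particular, $s\ge j$. A type is \emph{feasible} if some bundle has it. We then
write $\varphi^+(j,s)$ and $\varphi^-(j,s)$ for the largest and smallest values
of $\varphi$ on bundles of that type.

\begin{lemma}\label{lem:descent}
There are an absolute constant $c$ and a number $\lambda_0=2e\eps+O(\eps^2)$
such that:
\begin{enumerate}
\item[(i)] if $(j,j)$ is feasible, then $|\varphi^\pm(j,j)|\le c\eps$;
\item[(ii)] if $(j,s)$ is feasible and $s>j$, then $(j,s-1)$ is feasible, and
\[
\varphi^+(j,s)\le\varphi^+(j,s-1)+c\eps,\qquad
\varphi^-(j,s)\ge\varphi^-(j,s-1)-c\eps;
\]
\item[(iii)] if $(i,s)$ and $(j,s)$ are feasible and $t$ is an integer with
$\max\{i,j\}\le t\le s$, then
\[
\varphi^+(i,s)-\varphi^-(j,s)\le\varphi^+(i,t)-\varphi^-(j,t)+2\lambda_0(s-t)+c\eps .
\]
\end{enumerate}
\end{lemma}

\begin{pf}
(i) By (\ref{eq:height}), a bundle of type $(j,j)$ has $O(1)$ members. Apply
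(\ref{eq:merge}).

(ii) Let $\cU$ have type $(j,s)$. List its members $B$ in decreasing order of
$p_U(B)/m(B)$. If the union of an initial segment has level $t$, then $t\ge j$,
and the union of the next segment has weight at most
$e^{O(\eps)}(e^{t+1}+e^{j+1})<e^{t+2}$. So the level rises by at most one at each
step, and some initial segment $\cU'$ has type $(j,s-1)$. By the choice of the
order, $p_U(U')/S(\cU')\ge1/S(\cU)$. Since $m(U')/m(U)\ge e^{-2}$,
(\ref{eq:m}) gives $p_U(U')=e^{O(\eps)}m(U')/m(U)$. Hence
$\varphi(\cU)\le\varphi(\cU')+O(\eps)$. The increasing order gives the other
inequality.

(iii) Let $\cU_0$ attain $\varphi^+(i,s)$ and let $\cV_0$ attain
$\varphi^-(j,s)$. We construct decreasing sequences of subfamilies $\cU_r$ and
$\cV_r$, whose unions $U_r$ and $V_r$ may overlap. Put $A_r=U_r\cup V_r$ and
$h_r=\log m(A_r)-t$. We maintain the inequalities
\begin{equation}\label{eq:balance}
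p_{A_r}(U_r)\ge1/4,\qquad p_{A_r}(V_r)\ge1/4 .
\end{equation}
They hold for $r=0$. Indeed, the two probabilities sum to at least one and
$m(U_0)/m(V_0)\in(1/e,e)$, so each is at least $1/(1+e)-O(\eps)$. By
(\ref{eq:m}) and (\ref{eq:balance}),
\begin{equation}\label{eq:Q}
Q_r:=\log\frac{p_{A_r}(U_r)}{S(\cU_r)}-\log\frac{p_{A_r}(V_r)}{S(\cV_r)}
=\varphi(\cU_r)-\varphi(\cV_r)+O(\eps).
\end{equation}

Stop if $h_r<5$. Otherwise, each member of $\cU_r$ or $\cV_r$ has level at most
$t$, so its probability in $A_r$ is at most
\[
\eta_r=e^{1-h_r}+O(\eps)\le1/10 .
\]
List $\cU_r$ in decreasing order of $p_{A_r}(B)/m(B)$, and $\cV_r$ in increasing
order. Let $\cU_{r+1}$ and $\cV_{r+1}$ be the shortest initial segments whose
unions have probability at least $1/(2e)$ in $A_r$. They exist by
(\ref{eq:balance}), and $z_r=p_{A_r}(A_{r+1})$ satisfies
\begin{equation}\label{eq:z}
\frac1{2e}\le z_r\le\frac1e+2\eta_r .
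\end{equation}
For $W=U_{r+1}$ and for $W=V_{r+1}$, the $\eps$-Choice Axiom gives
\begin{equation}\label{eq:key}
|z_r\,p_{A_{r+1}}(W)-p_{A_r}(W)|\le\eps\le2e\eps\,p_{A_r}(W).
\end{equation}
Thus $p_{A_{r+1}}(W)\ge(\frac1{2e}-\eps)/(\frac1e+\frac15)\ge\frac14$, and
(\ref{eq:balance}) persists. The choice of the orders, followed by
(\ref{eq:key}), gives
\begin{equation}\label{eq:step}
Q_r\le\log\frac{p_{A_r}(U_{r+1})}{S(\cU_{r+1})}-\log\frac{p_{A_r}(V_{r+1})}{S(\cV_{r+1})}
\le Q_{r+1}+\log\frac{1+2e\eps}{1-2e\eps}.
\end{equation}

It remains to count the steps. By (\ref{eq:m}) and (\ref{eq:z}),
$h_r-h_{r+1}=-\log z_r+O(\eps)$, and therefore
\[
\tfrac12\le1-2e^{2-h_r}-O(\eps)\le h_r-h_{r+1}\le2 .
\]
So the process stops at some $N$, and $\sum_{r<N}e^{-h_r}=O(1)$. We have
$h_0\le s-t+O(1)$ by (\ref{eq:m}) and (\ref{eq:balance}), and $h_N\ge3$ if
$N\ge1$. Summing the lower bounds on $h_r-h_{r+1}$ gives
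\[
N\le(1+O(\eps))(s-t)+O(1).
\]

By (\ref{eq:m}), the levels of $U_N$ and $V_N$ are at most $t+5$. They are at
least $t$: this is clear if $N=0$, and otherwise it follows from $h_N\ge3$ and
(\ref{eq:balance}). Applying (ii) at most five times to each bundle,
\[
\varphi(\cU_N)-\varphi(\cV_N)\le\varphi^+(i,t)-\varphi^-(j,t)+O(\eps).
\]
By (\ref{eq:step}), $Q_0\le Q_N+N(4e\eps+O(\eps^2))$. Now (\ref{eq:Q}), used at
$r=0$ and at $r=N$, proves (iii).
\end{pf}

\begin{lemma}\label{lem:gauge}
There is $f:\mathbb{Z}\to\mathbb{R}$ such that $|f(s)-f(s-1)|\le c\eps$ for all
$s$ and, for every bundle $\cU$ of type $(j,s)$,
\[
|\varphi(\cU)-f(s)+f(j)|\le\lambda_0(s-j)+2c\eps .
\]
\end{lemma}

\begin{pf}
Let $f=0$ up to and including the lowest level of any menu. For larger $s$, let
$f(s)$ be the maximum of $f(s-1)-c\eps$ and of the numbers
\begin{equation}\label{eq:cand}
f(i)+\varphi^+(i,s)-\lambda_0(s-i)-2c\eps,\qquad i<s,\ (i,s)\text{ feasible}.
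\end{equation}
This definition, together with Lemma \ref{lem:descent}(i) when $i=s$, gives
\begin{equation}\label{eq:up}
f(i)+\varphi^+(i,s)\le f(s)+\lambda_0(s-i)+2c\eps
\end{equation}
for every feasible $(i,s)$. By Lemma \ref{lem:descent}(ii) and by (\ref{eq:up})
at $(i,s-1)$, each number in (\ref{eq:cand}) is at most $f(s-1)+c\eps$. This
proves the bound on the increments of $f$.

We are left to show that, for every feasible $(j,s)$,
\begin{equation}\label{eq:down}
f(s)-\varphi^-(j,s)\le f(j)+\lambda_0(s-j)+2c\eps .
\end{equation}
Fix $j$ and argue by induction on $s$. The case $s=j$ follows from Lemma
\ref{lem:descent}(i). Let $s>j$. If $f(s)=f(s-1)-c\eps$, then by Lemma
\ref{lem:descent}(ii) the left side is at most $f(s-1)-\varphi^-(j,s-1)$, and the
induction hypothesis applies. Otherwise $f(s)$ equals (\ref{eq:cand}) for some
$i<s$. With $t=\max\{i,j\}$, Lemma \ref{lem:descent}(iii) gives
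\[
f(s)-\varphi^-(j,s)\le f(i)+\varphi^+(i,t)-\varphi^-(j,t)
+2\lambda_0(s-t)-\lambda_0(s-i)-c\eps .
\]
There are two cases.
\begin{itemize}
\item If $t=i$, then $\varphi^+(i,t)\le c\eps$, so the right side is at most
$f(i)-\varphi^-(j,i)+\lambda_0(s-i)$. The induction hypothesis at $(j,i)$ gives
(\ref{eq:down}).
\item If $t=j$, then $-\varphi^-(j,t)\le c\eps$. By (\ref{eq:up}) at $(i,j)$, the
right side is at most
$f(j)+\lambda_0[(j-i)+2(s-j)-(s-i)]+2c\eps$, which is the right side of
(\ref{eq:down}).
\end{itemize}
Inequalities (\ref{eq:up}) and (\ref{eq:down}) prove the lemma.
\end{pf}

Define
\[
\mu(A)=m(A)\,e^{-f(\ell(A))} .
\]
For $B\subseteq A$, the ratio $y=m(B)/m(A)$ lies in $(0,2]$, and
\[
\frac{\mu(B)}{\mu(A)}=y\,e^{O(\eps)(1+|\log y|)}=y+O(\eps),
\]
because $y^{1/2}(1+|\log y|)$ is bounded on $(0,2]$. So $\mu$ satisfies
(\ref{eq:R}), and hence (\ref{eq:merge}). The next lemma keeps merging errors
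from building up in an induction.

\begin{lemma}\label{lem:absorb}
There is an absolute constant $c'>0$ with the following property. Let $A$ be the
disjoint union of at most three menus $A_i$, and let $T_i$ be positive numbers
with sum $T$. Suppose that $|\log(\mu(A_i)/T_i)|$ is at most $d$ for all $i$, and
at most $d-c'\eps$ for a set of indices whose $T_i$ sum to at least $T/2$. Then
$|\log(\mu(A)/T)|\le d$.
\end{lemma}

\begin{pf}
The hypotheses give
\[
e^{-d}\,\frac{1+e^{c'\eps}}2\le\frac{\sum_i\mu(A_i)}{T}\le e^{d}\,\frac{1+e^{-c'\eps}}2 .
\]
If $c'\eps\le1$, the logarithm of the middle term is thus at most $d-c'\eps/4$ in
absolute value. Choose $c'$ so that $c'\eps/4$ covers the error in
(\ref{eq:merge}) for $\mu$ and $k\le3$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:mu}]
Only (\ref{eq:S}) remains. Call its left side the \emph{discrepancy} of the
family $B_1,\dots,B_k$. The discrepancy of a bundle of type $(j,s)$ is
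$|\varphi(\cU)-f(s)+f(j)|$. By Lemma \ref{lem:gauge} and (\ref{eq:height}), it is
at most $\lambda_1\log k+O(\eps)$, where $\lambda_1=2e\eps+O(\eps^2)\ge\eps$.

Put $M=e^{c'}$. The increments of $f$ are at most $1/2$ in absolute value, so
menus whose $\mu$-values are within a factor $2M$ of each other occupy $O(1)$
levels. A disjoint family of at most $k$ such menus splits into $O(1)$ bundles.
By (\ref{eq:merge}), its discrepancy is at most $\lambda_1\log k+c''\eps$, for an
absolute constant $c''>0$.

We prove by induction on $k$ that every disjoint family of $k$ menus has
discrepancy at most $d=\lambda_1\log k+(c'+c'')\eps$. The case $k=1$ is trivial.
Let $T=\sum_i\mu(B_i)$ and divide the family into three groups.
\begin{itemize}
\item The menus with $\mu(B_i)>MT/k$. There are fewer than $k/M$ of them. By
induction, their discrepancy is at most $d-\lambda_1c'\le d-c'\eps$.
\item The menus with $T/(2k)\le\mu(B_i)\le MT/k$. By the previous paragraph, their
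discrepancy is at most $d-c'\eps$.
\item The remaining menus. Their weights sum to less than $T/2$, so there are
fewer than $k$ of them. By induction, their discrepancy is at most $d$.
\end{itemize}
Lemma \ref{lem:absorb}, applied to the unions of the non-empty groups, completes
the induction.
\end{pf}

\subsection{Upper bounds}

Let $\sigma(y)=1/(1+e^{-y})$. The identity
$\sigma(\eta+x)-\sigma(\eta-x)=\sinh x/(\cosh x+\cosh\eta)$ and the bound
$2/(1+\cosh\eta)\ge1-\eta^2/4$ show that, for $x\ge0$ and $\eta\in\mathbb{R}$,
\begin{equation}\label{eq:sigma}
\Big(1-\frac{\eta^2}4\Big)\tanh\frac x2\le\sigma(\eta+x)-\sigma(\eta-x)\le\tanh\frac x2 .
\end{equation}
Since $\tanh$ is concave, $1$-Lipschitz, and at most one on $[0,\infty)$, we also
have
\begin{equation}\label{eq:tanh}
\tanh((1+\delta)y+z)\le\tanh y+\delta+z\qquad(y,\delta,z\ge0).
\end{equation}

When $X$ is finite, $\mu$ and $\lambda$ are now those of Proposition
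\ref{prop:mu}. For a function $w$ on $X$, write $w(B)=\sum_{x\in B}w(x)$. Let
$w_0(x)=\mu(\{x\})$. By (\ref{eq:S}),
\begin{equation}\label{eq:w0}
|\log(\mu(B)/w_0(B))|\le\lambda\log|B|+O(\eps)\qquad\text{for all }B\in\cA .
\end{equation}

\begin{lemma}\label{lem:tv}
Let $X$ be finite and let $q$ be the Luce rule with weights $w>0$. If
$|\log(\mu(B)/w(B))|\le d$ for all menus $B\subseteq A$, then
$\|p_A-q_A\|\le\tanh(d/2)+O(\eps)$.
\end{lemma}

\begin{pf}
Let $B$ be a non-empty proper subset of $A$. By (\ref{eq:R}) for $B$ and for
$A\setminus B$,
\[
p_A(B)=\sigma\Big(\log\frac{\mu(B)}{\mu(A\setminus B)}\Big)+O(\eps),
\qquad\text{while}\qquad
q_A(B)=\sigma\Big(\log\frac{w(B)}{w(A\setminus B)}\Big).
\]
The two arguments of $\sigma$ differ by at most $2d$. Apply (\ref{eq:sigma}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}(i)]
If $X$ is finite, the Luce rule with weights $w_0$ satisfies (\ref{eq:main}), by
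(\ref{eq:w0}), Lemma \ref{lem:tv}, and (\ref{eq:tanh}).

For general $X$, the random choice rules form a product of simplices, which is
compact. For a menu $Y$, let $F_Y$ be the set of rules $q$ that satisfy both the
Choice Axiom and (\ref{eq:main}) on the menus contained in $Y$. This set is
closed. It is non-empty by the finite case, and
$F_{Y\cup Y'}\subseteq F_Y\cap F_{Y'}$. So some $q$ belongs to every $F_Y$. This
rule satisfies (\ref{eq:main}), and it is canonical by Theorem \ref{thm:canon}.
\end{pf}

\begin{pf}[Proof of the upper bound in Theorem \ref{thm:uniform}]
Let $|X|=n\ge3$ and $\Lambda=\log\log n$, and note that $1=O(\Lambda)$. By Lemma
\ref{lem:tv} and (\ref{eq:tanh}), it is enough to find weights $w>0$ with
\begin{equation}\label{eq:goal}
|\log(\mu(B)/w(B))|\le\tfrac12\lambda\log n+O(\eps\Lambda)
\end{equation}
for all menus $B$. The weights $w_0$ are accurate on small menus. We construct
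weights $v$ that are accurate on large ones, and then take the geometric mean.

\emph{Step 1.} There is $\gamma=O(\eps\Lambda)$ such that, for all disjoint menus
$B_i$ with union $W$,
\begin{equation}\label{eq:sizes}
e^{-\gamma}\sum_i\mu(B_i)\Big(\frac{|B_i|}n\Big)^{\lambda}\le\mu(W)\le
e^{\gamma}\sum_i\mu(B_i)\Big(\frac n{|B_i|}\Big)^{\lambda}.
\end{equation}
To see this, group the menus by $\lfloor\log_2|B_i|\rfloor$. There are
$O(\log n)$ groups, and the group of $B_i$ has at most $2n/|B_i|$ members. Apply
(\ref{eq:S}) within each group, and then to the unions of the groups.

\emph{Step 2.} Every menu $Y$ has a subset $G$ with $p_Y(G)\ge1/2$ on which the
measure $v=\mu(Y)p_Y$ is strictly positive and satisfies
\begin{equation}\label{eq:v}
|\log(\mu(B)/v(B))|\le\lambda\log(n/|B|)+O(\eps\Lambda)
\qquad\text{for all menus }B\subseteq G .
\end{equation}
Put $\beta=8K_0\eps$, which we may assume is at most one. Say that a menu
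$B\subseteq Y$ is
\[
\textit{high}\ \text{ if }\ \mu(B)\Big(\frac{|B|}n\Big)^\lambda>e^{\gamma+\beta}v(B),
\qquad
\textit{low}\ \text{ if }\ \mu(B)\Big(\frac n{|B|}\Big)^\lambda<e^{-\gamma-\beta}v(B).
\]
Let $W$ be the union of a maximal disjoint family of high menus. If
$W\ne\varnothing$, (\ref{eq:sizes}) gives $\mu(W)/\mu(Y)\ge e^\beta p_Y(W)$. By
(\ref{eq:R}), $(e^\beta-1)p_Y(W)\le K_0\eps$, so $p_Y(W)\le1/4$. Similarly, the
union $W'$ of a maximal disjoint family of low menus satisfies
$(1-e^{-\beta})p_Y(W')\le K_0\eps$, so $p_Y(W')\le1/4$. By maximality,
$G=Y\setminus(W\cup W')$ contains no high or low menu. This proves the claim.

\emph{Step 3.} Partition $X$ into \emph{classes} according to
$\lfloor\log w_0(x)\rfloor$. Apply Step 2 to a class, remove the set $G$, and
repeat on the remainder until nothing is left. Call the removed sets
\emph{layers}. By (\ref{eq:R}), each non-empty remainder has at most $2/3$ of the
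$\mu$-value of the previous one. By (\ref{eq:w0}), the $\mu$-values of the menus
inside a class are within a factor $n^{O(1)}$ of each other. So each class has
$O(\log n)$ layers.

Define $v(x)$ through the measure that Step 2 attaches to the layer of $x$. On
singletons, (\ref{eq:v}) gives $\log(v(x)/w_0(x))=O(\eps\log n)$. Hence each
layer splits into $O(\log n)$ \emph{cells}, on each of which $v/w_0$ varies by a
factor of at most $e^\eps$. Put
\[
w(x)=\sqrt{v(x)w_0(x)} .
\]
If $B$ lies in one cell, then $w(B)=e^{O(\eps)}\sqrt{v(B)w_0(B)}$. Averaging
(\ref{eq:w0}) and (\ref{eq:v}) proves (\ref{eq:goal}) for such $B$.

\emph{Step 4.} For an arbitrary menu $B$, let
$B'=\{x\in B:w(x)\ge w(B)/(2n)\}$, so that $w(B')\ge w(B)/2$. On $B'$ the weights
$w$ vary by a factor of at most $2n$, and $w_0=n^{O(\eps)}w$ everywhere. So $B'$
meets $O(\log n)$ classes, hence $O(\log^3n)$ cells. By Step 3 and (\ref{eq:S}),
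\[
|\log(\mu(B')/w(B'))|\le d_0=\tfrac12\lambda\log n+O(\eps\Lambda),
\]
with $d_0$ independent of $B$. Induction on $|B|$, with Lemma \ref{lem:absorb}
applied to $B'$ and $B\setminus B'$, now gives
$|\log(\mu(B)/w(B))|\le d_0+c'\eps$ for all $B$. This is (\ref{eq:goal}).
\end{pf}

\subsection{Lower bounds}

From now on, $p$ is rule (\ref{eq:E}).

\begin{lemma}\label{lem:example}
For every $\eps\in[0,1]$, rule (\ref{eq:E}) satisfies the $\eps$-Choice Axiom. If
$A$ has $i\ge1$ elements in $X_1$ and $j\ge1$ elements in $X_2$, then
\begin{equation}\label{eq:exodds}
\sigma\Big(\log\frac ij+4e\eps\log i\Big)\le p_A(X_1)\le
\sigma\Big(\log\frac ij+O(\eps)\log(i+j)\Big).
\end{equation}
\end{lemma}

\begin{pf}
Let $B\subseteq A$, $u=\tau_A/\tau_B\in(0,1]$, and $y=p_B(X_1)$. Then
$p_A(B)=yu+(1-y)u^\kappa$. The difference $p(a,A)-p(a,B)p_A(B)$ equals
$p(a,B)(1-y)(u-u^\kappa)$ for $a\in B\cap X_1$, and $-p(a,B)\,y(u-u^\kappa)$ for
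$a\in B\cap X_2$. So the largest error on an event $C\subseteq B$ is
\[
y(1-y)(u-u^\kappa)\le\frac14\int_1^\kappa u^r\log\frac1u\,dr
\le\frac14\int_1^\kappa\frac{dr}{er}=\eps .
\]
The log odds of $X_1$ in $A$ are $\log(i/j)+(\kappa-1)\log(1/\tau_A)$. Since
$i\le1/\tau_A\le i+j$ and $4e\eps\le\kappa-1=O(\eps)$, (\ref{eq:exodds})
follows.
\end{pf}

In the two remaining proofs, $L=2e\eps\log n$.\bigskip

\begin{pf}[Proof of Theorem \ref{thm:main}(ii)]
Take $X_1$ and $X_2$ infinite. Let $q$ be canonical and let
$\delta=\sup_{|A|=2}\|p_A-q_A\|$. By (\ref{eq:exodds}), there is
$\delta'=\delta+O(\eps)\ge0$ such that $q(a,b)\le\frac12+\delta'$ for all
$a\in X_1$ and $b\in X_2$.

Let $A$ have $i=\lceil n\sigma(-L)\rceil$ elements in $X_1$ and $j=n-i\ge1$
elements in $X_2$. For $a\in A\cap X_1$ and $b\in A\cap X_2$, the Choice Axiom
gives $q(a,A)\le(\frac12+\delta')(q(a,A)+q(b,A))$. Summing over these pairs and
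rearranging, we get $jq_A(X_1)-iq_A(X_2)\le2\delta'n$, that is,
\[
q_A(X_1)\le i/n+2\delta' .
\]

Write $i/n=\sigma(\eta-L)$. We have $\sigma(-L)\ge e^{-L}/2$ and $i/n\le2/3$, so
the mean value theorem for $\sigma^{-1}$ gives $0\le\eta\le6e^L/n\le6/\sqrt n$.
Also $\log i\ge\log n-L-1$. By (\ref{eq:exodds}),
\[
p_A(X_1)\ge\sigma\big(\eta+L-4e\eps(L+1)\big)\ge\sigma(\eta+L)-O(\eps).
\]
The last step holds because $\sigma'(y)\le e^{-y}$ and both arguments are at
least $(L-1)/2$. By (\ref{eq:sigma}),
\[
\|p_A-q_A\|+2\delta\ge(1-\eta^2/4)\tanh(L/2)-O(\eps).
\]
Since $\eta^2L=O(\eps)$ and $L/2=e\eps\log n$, the result follows.
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{thm:uniform}]
Let $\eps\in(0,1]$. The lower bound is trivial for bounded $n$, so let $n$ be
large. Put $\Lambda=\log\log n$ and $\eps_n=\Lambda/(e\log n)$. Then
\[
\tanh\Big(\frac e2\,\eps_n\log n\Big)=\tanh\frac\Lambda2=1-O(\eps_n).
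\]
Since $D(n,\eps)$ is non-decreasing in $\eps$, it is enough to treat
$\eps\le\eps_n$, that is, $L\le2\Lambda$.

Let $X_1$ and $X_2$ have at least $\lfloor n/2\rfloor$ elements each. On a finite
set, a canonical rule is the limit as $t\to\infty$ of the Luce rules with weights
$e^{\alpha+tu}$, where $u$ is a utility function for $\Gamma$. So it suffices to
consider a Luce rule $q$. Let $e^\omega$ be the ratio of its average weight on
$X_1$ to its average weight on $X_2$. There are two cases.

\begin{itemize}
\item Suppose $\omega\ge L$. Let $i=\lceil\log n\rceil$ and
$j=\lceil ie^{L/2}\rceil=O(\log^2n)$. Then $\log(i/j)=\eta-L/2$ with
$\eta=O(1/\log n)$. Let $A$ consist of the $i$ heaviest elements of $X_1$ and the
$j$ lightest elements of $X_2$. By this choice and by (\ref{eq:exodds}),
\[
q_A(X_1)\ge\sigma(\eta+L/2),\qquad p_A(X_1)\le\sigma(\eta-L/2)+O(\eps\Lambda).
\]

\item Suppose $\omega<L$. Let $j=\lfloor n/2\rfloor$ and
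$i=\lceil je^{-3L/2}\rceil$. Then $\log i=\log n-O(\Lambda)$, and
$\log(i/j)=\eta-3L/2$ with $\eta=O(1/\log n)$. Let $A$ consist of the $i$
lightest elements of $X_1$ and the $j$ heaviest elements of $X_2$. Now
\[
q_A(X_1)\le\sigma(\eta-L/2),\qquad p_A(X_1)\ge\sigma(\eta+L/2)-O(\eps\Lambda).
\]
\end{itemize}

In both cases $\eta^2L=O(\eps)$, and (\ref{eq:sigma}) gives
$\|p_A-q_A\|\ge\tanh(L/4)-O(\eps\Lambda)$. This is the lower bound.

It remains to prove the uniform limit. The function $y/\tanh y$ is increasing, so
for $\eps\le\eps_n$ the relative error is at most
$K\eps_n\Lambda/\tanh(\Lambda/2)$, which tends to zero. For $\eps\ge\eps_n$,
monotonicity places both $D(n,\eps)$ and $\tanh(\frac e2\eps\log n)$ between
$1-o(1)$ and $1$.
\end{pf}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ahumada, A., and L. \"Ulk\"u (2018). Luce rule with limited consideration.
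\emph{Mathematical Social Sciences} 93, 52--56.
\item Al\'os-Ferrer, C., and M. Mihm (2025). A characterization of the Luce choice
rule for an arbitrary collection of menus. \emph{Journal of Economic Theory} 223,
105941.
\item Cerreia-Vioglio, S., P. O. Lindberg, F. Maccheroni, M. Marinacci, and
A. Rustichini (2021). A canon of probabilistic rationality. \emph{Journal of
Economic Theory} 196, 105289. arXiv:2007.11386.
\item Chambers, C. P., and F. Echenique (2025). Decision theory and the ``almost
implies near'' phenomenon. arXiv:2502.07126.
\item Chierichetti, F., M. Giacchini, R. Kumar, S. Lattanzi, A. Panconesi, E. Tani,
and A. Tomkins (2026). Learning multinomial logits in $O(n\log n)$ time.
arXiv:2601.04423.
\item Cs\'asz\'ar, \'A. (1955). Sur la structure des espaces de probabilit\'e
conditionnelle. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 6,
337--361.
\item Do\u{g}an, S., and K. Y{\i}ld{\i}z (2021). Odds supermodularity and the Luce
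rule. \emph{Games and Economic Behavior} 126, 443--452.
\item Echenique, F., and K. Saito (2019). General Luce model. \emph{Economic
Theory} 68, 811--826.
\item Horan, S. (2021). Stochastic semi-orders. \emph{Journal of Economic Theory}
192, 105171.
\item Hyers, D. H. (1941). On the stability of the linear functional equation.
\emph{Proceedings of the National Academy of Sciences} 27, 222--224.
\item Kalton, N. J. (1992). Differentials of complex interpolation processes for
K\"othe function spaces. \emph{Transactions of the AMS} 333, 479--529.
\item Kalton, N. J., and N. T. Peck (1979). Twisted sums of sequence spaces and the
three space problem. \emph{Transactions of the AMS} 255, 1--30.
\item Kalton, N. J., and J. W. Roberts (1983). Uniformly exhaustive submeasures and
nearly additive set functions. \emph{Transactions of the AMS} 278, 803--816.
\item Luce, R. D. (1959). \emph{Individual Choice Behavior}. Wiley.
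\item R\'enyi, A. (1955). On a new axiomatic theory of probability. \emph{Acta
Mathematica Academiae Scientiarum Hungaricae} 6, 285--335.
\item Rodrigues-Neto, J. A., M. Ryan, and J. Taylor (2025). A stricter canon:
General Luce models for arbitrary menu sets. \emph{Mathematical Social Sciences}
136, 102431.
\item Sandomirskiy, F., and O. Tamuz (2024). Decomposable stochastic choice.
Working paper.
\item Seshadri, A., and J. Ugander (2020). Fundamental limits of testing the
independence of irrelevant alternatives in discrete choice. arXiv:2001.07042.
\item Yang, E., and A. Brandenburger (2026). A conditional probability hierarchy
for stochastic choice. arXiv:2607.19511.
\end{list}}

\end{document}
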